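\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Largest Stress Produced by Stiff Fibers of Arbitrary Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A thin fiber lodged between two larger ones raises the stress in a composite, and for rigid fibers this effect has no limit. We determine its extent when the inclusions are $k$ times stiffer than the matrix, both for anti-plane shear and for the system of linear elasticity. One additional small inclusion multiplies the maximal stress by at most $Ck^2/\log k$ in two dimensions and $Ck^2$ in three dimensions, however many inclusions are already present. This factor can be gained repeatedly. Up to factors $C^{\pm m}$, the largest stress that $m$ smooth convex inclusions of arbitrary sizes and positions can produce is $k(k^2/\log k)^{m-2}$ in the plane and $k^{2m-2}/\log k$ in space. For such composites the gradient bounds of Li--Vogelius and Li--Nirenberg are thus independent of the sizes of the inclusions, and we obtain their optimal dependence on the contrast.
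\end{abstract}

MSC-class: 35J25, 35J47, 74E30, 74G70

\section{Introduction}

How much can small fibers add to the stress in a fiber-reinforced composite? Lim and Yun \cite{LY} discovered that a rigid fiber of diameter $d$, placed at distance $\epsilon$ from two rigid fibers of unit size, raises the shear stress to $1/\sqrt{d\epsilon}$. An estimate for a pair of fibers therefore says little about a composite whose fibers differ in size. Real fibers have a finite stiffness ratio $k$, and there may be many of them, on many scales. In this paper we find the worst case over all sizes and positions. In the plane, the first pair of fibers produces a stress of order $k$, and \emph{each further fiber can multiply it by a factor of order $k^2/\log k$, but not more}.

At a fixed finite contrast, the computations of Babu\v ska et al.\ \cite{BASL} suggested that the stress stays bounded when inclusions approach each other. This was proved by Bonnetier and Vogelius \cite{BV} for two touching disks, by Li and Vogelius \cite{LV} for scalar equations, and by Li and Nirenberg \cite{LN} for systems. The constants in \cite{LV,LN} depend in an unspecified way on the contrast, on the sizes of the inclusions and on their number. Li and Vogelius asked for the dependence on the contrast \cite[p.~94]{LV}.

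For two rigid inclusions at distance $\epsilon$, the stress grows like $\epsilon^{-1/2}$ in the plane and $(\epsilon|\log\epsilon|)^{-1}$ in space. See \cite{AKL,Y,BLY} for the scalar equation, \cite{BLY2} for several inclusions of fixed sizes, and \cite{BLL,BLL2} for the upper bounds in elasticity. The sharp results at large finite contrast concern a pair of inclusions. For the scalar equation, two disks are treated in \cite{AKL,AKLLL,LYu,DL}, and a recent three-dimensional study is \cite{HD}. For elasticity, Li and Zhang \cite{LZ} have recently obtained a bound of order $(\sqrt\epsilon+1/k)^{-1}$ for two equal disks, and in three dimensions a comparison with the rigid problem which recovers its rate when $k\gtrsim\epsilon^{-3/2}$. Further references are in the survey \cite{DY}. We know of no earlier sharp bound in terms of a finite contrast for three or more inclusions of unrestricted sizes.

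Let $n=2$ or $3$. We treat two cases at the same time.
\begin{itemize}
\item[(A)] Anti-plane shear and conductivity: $u$ is scalar and $e(u)=\na u$. A \emph{rigid motion} is a constant.
\item[(B)] Linear elasticity: $u$ has values in $\R^n$ and $e(u)=\frac12(\na u+\na u^T)$. A \emph{rigid motion} is a map $V+\Omega x$ with $\Omega$ skew-symmetric.
\end{itemize}
Fix symmetric positive definite linear maps $\CC_0,\CC_1$ on the space of values of $e(u)$. They need not be isotropic. Fix also a finite family of bounded convex domains with smooth, positively curved boundaries, one of which is a ball. An \emph{inclusion} is a domain similar to a member of this family.

Let $D_1,\dots,D_m$ be inclusions with disjoint closures, and let $k\ge2$. Put $\CC=k\CC_1$ in the inclusions and $\CC=\CC_0$ in their complement, the \emph{matrix}. A \emph{load} is an entire solution $H$ of $\dv\CC_0e(H)=0$, for instance a linear map. The displacement $u$ and the stress $\sigma$ are given by
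\begin{equation}\label{eq}
\sigma=\CC e(u),\qquad \dv\sigma=0\quad\text{in }\R^n,\qquad \na(u-H)\in L^2(\R^n).
\end{equation}
Unless otherwise stated, positive constants $c,C,k_0$, and those implicit in $\ls$, $\simeq$ and $O(\cdot)$, depend only on $\CC_0$, $\CC_1$ and the family of shapes. They never depend on $k$, $m$, the sizes or the distances. Define
\[
\begin{array}{c|ccc}
 & P & \Gamma & \Lambda=P\,\Gamma\\ \hline
n=2 & k & k/\log k & k^2/\log k\\
n=3 & k^2/\log k & \log k & k^2
\end{array}
\]

\begin{thm}[One additional small inclusion]\label{thm:one}
Add to $D_1,\dots,D_m$ an inclusion $D$ whose closure is disjoint from theirs and whose diameter $d$ does not exceed any of their diameters. Let $\hat\sigma$ be the new stress under the same load, and let $U=\{x:\dist(x,D)<d\}$. In both cases \textup{(A)} and \textup{(B)},
\[
\|\hat\sigma-\sigma\|_{L^\infty(\R^n)}\le C\Lambda\,\|\sigma\|_{L^\infty(U)}.
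\]
The order of $\Lambda$ as $k\to\infty$ is optimal, already for three balls.
\end{thm}

Let $\cN$ be the set of points whose distance from $\bigcup D_j$ is less than the largest diameter. The worst stress concentration factor is
\[
S_m(k)=\sup\frac{\|\sigma\|_{L^\infty(\cN)}}{\|e(H)\|_{L^\infty(\cN)}},
\]
where the supremum runs over all nonrigid loads and all configurations of $m$ inclusions.

\begin{thm}[Any number of inclusions of any sizes]\label{thm:many}
In both cases \textup{(A)} and \textup{(B)}, for all $m\ge2$ and $k\ge k_0$,
\[
c^m\,P\Lambda^{m-2}\le S_m(k)\le C^m\,P\Lambda^{m-2},\qquad
P\Lambda^{m-2}=\begin{cases}\dfrac{k^{2m-3}}{(\log k)^{m-2}},&n=2,\\[3mm]\dfrac{k^{2m-2}}{\log k},&n=3.\end{cases}
\]
The upper bound holds for all $k\ge2$. The lower bound is attained in the matrix, by balls, under one load independent of $k$ and $m$. For isotropic anti-plane shear $(n=2$, $\CC_0=\CC_1=I)$ this load can be taken linear.
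\end{thm}

The extremal configuration starts from two equal balls. Each new ball is smaller than the preceding one by a factor of order $k^{-2}$ and is wedged into one of its gaps. For $m=3$ this is the situation of \cite{LY} with $d\simeq k^{-2}$ and $\epsilon\simeq k^{-4}$. The rigid formula would predict a stress $k^3$, while the true maximum is of order $k^3/\log k$. The idea of multiplying a field by a cascade of shrinking particles appears, for resonant metal spheres, in the work of Li, Stockman and Bergman \cite{LSB}.

The two factors of $\Lambda$ have a mechanical meaning. The number $\Gamma$ is the largest stiffness of a contact, so it bounds the force that a small inclusion can draw from its neighbors. The number $P$ is the largest stress that a unit force can produce in a contact. We insert the inclusions in order of decreasing size and follow these forces by energy estimates, without a maximum principle. Section 2 collects the tools. Section 3 relates force and stress in one contact. Section 4 contains the lower bounds and then the upper bounds.

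\section{Preliminary}

Let $a=k$ in the inclusions and $a=1$ in the matrix, so that $|\sigma|\simeq a|e(u)|$. We write $[z]_\omega=(|\omega|^{-1}\int_\omega|z|^2)^{1/2}$. Formulas are written for case (B). In case (A), read $\Omega=0$; the normal component $v_n$ of a displacement or a force $v$ is $v$ itself, and its tangential part $v_{\tan}$ is zero.

\subsection{Contacts and their forces}

Write $x=(x',x_n)$ and $Q_r=\{|x'|<r,\ |x_n|<r\}$. At each boundary point, an inclusion of diameter $d$ has an inner tangent ball of radius $cd$ and an enclosing tangent ball of radius $Cd$. Three disjoint balls of radius $cd$ cannot all meet a much smaller ball. Hence we can fix $\theta\le1/100$, and then $\theta_1\ll\theta^2$, with the following properties.

\begin{itemize}
\item[(G1)] Let two inclusions, the smaller of diameter $d$, be at distance $\delta\theta d$ with $\delta\le1/100$. We say that they form a \emph{contact}. Take $\theta d$ as the unit of length and of displacement, which leaves stresses unchanged. Put the origin at the midpoint of the shortest segment between them, and the $x_n$-axis along it. In $Q_4$ the inclusions are then $D_+=\{x_n>f_+(x')\}$ and $D_-=\{x_n<f_-(x')\}$, where
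\[
f_\pm(0)=\pm\tfrac\delta2,\quad \na f_\pm(0)=0,\quad |\na^2f_\pm|\le\tfrac1{100},\quad|\na^jf_\pm|\le C_j,
\]
and $h:=f_+-f_-\simeq\delta+|x'|^2$. No third inclusion at least as large as the smaller one meets $B_{20}$.
\item[(G2)] A ball of radius $\theta_1d$ meets at most two inclusions of diameter at least $d$. If it meets two, they form a contact, and the ball lies in the cylinder $Q_{1/4}$ of that contact.
\end{itemize}

For a contact put
\[
Q_r^\pm=Q_r\cap D_\pm,\qquad \Sigma_r=Q_r\setminus\overline{D_+\cup D_-},\qquad \ell=\sqrt\delta+1/k .
\]
We use the function of Keller \cite{K}: $\chi=0$ in $D_-$, $\chi=1$ in $D_+$, and $\chi=(x_n-f_-)/h$ in the gap. In the gap we have $|\na\chi|\ls1/h$ and $|x|^2\ls h$, so
\begin{equation}\label{xchi}
\int_{\Sigma_r}|x|^2|\na\chi|^2\ls r^{n-1}.
\end{equation}
Let $\zeta_r(x)=\zeta(|x'|/r)\zeta(|x_n|/r)$, where $0\le\zeta\le1$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. For $\sqrt\delta\le r\le1$, the function $\zeta_r$ depends only on $|x'|$ in the gap. The \emph{force} at scale $r$ and the \emph{jump} are
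\[
F(r)=\int\zeta_r\,\sigma\na\chi\,dx,\qquad J(x')=u(x',f_+(x'))-u(x',f_-(x')).
\]

\begin{lem}\label{lem:cut}
For $1/k\le R\le1$ there is a Lipschitz function $0\le\eta\le1$, vanishing outside $Q_R$, such that
\[
k\int|\na\eta|^2+\int_{\Sigma_2}(1-\eta)^2|\na\chi|^2\ls\Gamma/R .
\]
\end{lem}
\begin{proof}
For $n=3$ take $\eta=\zeta_{1/(2k)}$. The first term is $O(1)$, and the second is at most $C\int_{h\ge ck^{-2}}h^{-1}dx'\ls\log k$.

For $n=2$ take $1-\eta=\min\{1,\log_+(2k|x|)/\log(2kR)\}$. The first term equals $2\pi k/\log(2kR)$. In the gap, $h^{-1}\log_+^2(2k|x|)\ls k^2(1+k|x_1|)^{-3/2}$, so the second term is $O(k/\log^2(2kR))$. Finally, $\log(2kR)\gtrsim R\log k$.
\end{proof}

\subsection{Korn's and related inequalities}

Let $\omega$ have diameter comparable to $r$ and be, after rescaling, a uniformly Lipschitz domain. This covers convex domains containing a ball of radius $cr$, and also $Q_r^\pm$ and $Q_{2r}^\pm\setminus\overline{Q_r}$ for $r\ge\sqrt\delta/2$. By Korn's inequality \cite{OSY}, each $z\in H^1(\omega)$ has a rigid motion $\psi$ with
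\begin{equation}\label{korn}
[\na(z-\psi)]_\omega+r^{-1}[z-\psi]_\omega\ls[e(z)]_\omega .
\end{equation}
On convex domains we also use
\begin{equation}\label{korn1}
\inf_{\psi\ \rm rigid}\|z-\psi\|_{L^p(\omega)}\ls r\|e(z)\|_{L^p(\omega)},\qquad p=1,\infty .
\end{equation}
See \cite{Ko} for $p=1$. The case $p=\infty$ follows from Korn's inequality in $L^q$, $q>n$, and Morrey's inequality.

A rigid motion is controlled on $\omega$ by its $L^1$ mean on any subdomain $\omega'$ containing a ball of radius $cr$. In particular, \eqref{korn} implies
\begin{equation}\label{korn2}
[\na z]_\omega\ls[e(z)]_\omega+[\na z]_{\omega'},\qquad [z]_\omega\ls r[e(z)]_\omega+[z]_{\omega'} .
\end{equation}
Comparing the means of $z$ over consecutive dyadic cylinders gives, for $s\le\rho$,
\begin{equation}\label{mean}
\int_{Q_s}|z|^2\ls s^2\log\frac{2\rho}s\int_{Q_\rho}\big(|\na z|^2+\rho^{-2}|z|^2\big).
\end{equation}
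By extension the same holds with $Q_s^\pm$ and $Q_\rho^\pm$. Integration along vertical lines gives
\begin{equation}\label{slab}
\int_{\Sigma_s}|z|^2\ls\int_{Q_s}\big(s|z|^2+s^3|\na z|^2\big),\qquad \sqrt\delta\le s\le2 .
\end{equation}

\subsection{Estimates at small scales}

The next lemma uses tangential differentiation and a Campanato iteration, as in \cite{LN}, while keeping track of $k$.

\begin{lem}\label{lem:small}
Let $\dv\sigma=0$ in $B=B_\rho(x)$, where $x$ is not on an interface.
\begin{itemize}
\item[\rm(i)] If $B$ meets at most one inclusion, and its diameter is at least $\rho$, then $a|e(u)|^2(x)\ls[\sqrt a\,e(u)]_B^2$.
\end{itemize}
Suppose instead that $x$ lies in the cylinder $Q_1$ of a contact, that $\rho\le1$, and that $B$ meets no third inclusion.
\begin{itemize}
\item[\rm(ii)] If $\rho\le|x|+\sqrt\delta$, then $a|\na u|(x)\ls k\rho^{-1}[u]_B$.
\item[\rm(iii)] If $\rho\le|x|+\ell$, then $|\sigma(x)|\ls k\rho^{-1}[u-\psi]_B$ for every rigid motion $\psi$.
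\end{itemize}
\end{lem}

\begin{proof}
We begin with (ii). By interior estimates we may assume that $x$ is within $c\rho$ of an interface. Suppose first that $h(x')\le c\rho$. Then $\rho^2\ls h(x')$. On a ball of radius comparable to $\rho$ about $x'$ we therefore have $h\simeq h(x')$ and $|\na^jh|\le C_jh(x')\rho^{-j}$.

Rescale so that $\rho=1$ and $[u]_B=1$, and let $h_0$ be the rescaled value of $h(x')$. Flatten both interfaces by translating each vertical line inside $D_\pm$ and mapping its part in the gap affinely onto $(0,h_0)$. The system becomes $\dv(aA\na u)=0$ with $a=a(y_n)$. In each of the three layers, $A$ has bounded derivatives of all orders, and its block $A^{nn}$ is uniformly invertible. For compactly supported $z$ we have
\[
\int a|\na z|^2\ls\int aA\na z:\na z .
\]
This follows, in the original variables, from Korn's inequality in $\R^n$ and in the part of each inclusion under consideration.

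Differentiate tangentially and apply Caccioppoli's inequality repeatedly. On a smaller box,
\[
\int a|\na\na_{y'}^ju|^2\le C_j\int a|u|^2\ls C_jk\qquad(j\ge0).
\]
The two outer layers have thickness of order one, so the equation and Sobolev's inequality bound all derivatives of $u$ there by constants. The flux $q=a(A\na u)e_n$ and $\na_{y'}u$ are continuous across the interfaces, and in the gap $\p_nq$ is a tangential divergence of entries of $A\na u$. Integrating from $y_n=0$, we obtain
\[
\sup_{0<y_n<h_0}\big(\|q\|_{H^j(dy')}+\|\na_{y'}u\|_{H^j(dy')}\big)\le C_jk .
\]
Since $A^{nn}$ is invertible, $|\na u|\ls k$ in the gap.

With only one interface, the same argument has two layers, both of thickness of order one. It gives $a|\na u|^2(x)\ls\rho^{-2}[\sqrt a\,u]_\omega^2$ for a box $\omega\subset B$ centered on the interface. This completes (ii) when $h(x')>c\rho$. It also proves (i): subtract the rigid motion given by \eqref{korn} on the stiff half of $\omega$, and use \eqref{korn2}.

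In (iii) we may assume $\rho>10(|x|+\sqrt\delta)$, since otherwise (ii) applies. Then $\rho\le2/k$ and $B_{\rho/2}(0)\subset B$. For $\sqrt\delta\le r\le\rho/2$, let $\Phi(r)$ and $X(r)$ be the minima of $r^{-1}[u-L]_{B_r(0)}$ over rigid and over affine maps $L$, respectively. We have
\[
\dv\CC_1e(u)=\dv f,\qquad f=(\CC_1-k^{-1}\CC_0)e(u)\,1_{\Sigma_1},
\]
and $\|f\|_{L^2(B_{r/2})}\ls\sqrt k\,r^{n/2}\Phi(r)$ by Caccioppoli's inequality.

Solve $\dv\CC_1e(v)=\dv f$ and $\dv\CC_1e(\varphi)=v$ in $H_0^1(B_{r/2})$. By $H^2$ regularity and \eqref{slab}, applied to an extension of $\na\varphi$,
\[
\|v\|_{L^2}^2=\Big|\int f:\na\varphi\Big|\ls r^{3/2}\|f\|_{L^2}\|v\|_{L^2}.
\]
Thus $r^{-1}[v]_{B_{r/2}}\ls\sqrt{kr}\,\Phi(r)$. Since $u-v$ solves a system with constant coefficients, there is a fixed small $\vartheta$ such that
\[
X(\vartheta r)\le\tfrac12X(r)+C\sqrt{kr}\,\Phi(r).
\]
Put $r_j=\vartheta^j\rho/2$. The gradients of the minimizing affine maps at $r_j$ and $r_{j+1}$ differ by $O(X(r_j))$. Hence
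\[
\Phi(r_j)\ls\Phi(r_0)+\sum_{i\le j}X(r_i)\ls\Phi(r_0)+\sum_{i<j}\sqrt{kr_i}\,\Phi(r_i).
\]
As $\sum\sqrt{kr_i}\ls1$, Gronwall's inequality gives $\Phi(r)\ls\Phi(\rho/2)$ down to $r=2(|x|+\sqrt\delta)$. Now apply (ii) on $B_{r/2}(x)$.
\end{proof}

\section{Two adjacent inclusions}

Consider a contact and a radius $R$ with $\ell\le R\le1$. Assume that $\dv\sigma=0$ in $Q_{2R}$ and that no third inclusion meets $Q_{2R}$. Put
\[
E=R^{-n}\int_{Q_{2R}}a|e(u)|^2,\qquad Y=E^{1/2}+R^{-1/2}|F(R)|.
\]
Let $\psi_\pm$ be the rigid motions given by \eqref{korn} for $u$ on $Q_{2R}^\pm$.

\begin{prop}\label{prop}
\textup{(a)} We have $|\sigma|\ls PY$ in $Q_{R/4}$, and $Y\ls(\Gamma E)^{1/2}$.

\smallskip\noindent Suppose now that $R=1$ and $\delta=k^{-2}$, and write $F=F(1)$.

\smallskip\noindent\textup{(b)} We have $a|\na(u-\psi_-)|\ls PY$ in $Q_{1/4}$, and $|\psi_+(0)-\psi_-(0)|\ls(E/\Gamma)^{1/2}$.

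\smallskip\noindent\textup{(c)} There is a constant $\varepsilon_0>0$ such that, if $k\ge k_0$ and
\begin{equation}\label{loaded}
E^{1/2}+|F_{\tan}|\le\varepsilon_0|F|,
\end{equation}
then $|J_n(x_0')|\gtrsim P|F|k^{-2}$ at some point with $|x_0'|\ls1/k$.
\end{prop}

We increase $\ell$ by a factor less than two so that $R/\ell$ is a power of $2$. All radii in this section are of the form $2^{-j}R$. For $r\ge\ell$ we write
\[
t=r/\ell,\qquad \lambda=\lambda(r)=1+\log t .
\]
After subtracting $\psi_-$ we have $\psi_-=0$ and $\psi_+=V+\Omega x$. Define
\[
W(r)=k\sum_\pm\int_{Q_r^\pm}|\na(u-\psi_\pm)|^2,\qquad \cE(r)=W(r)+\int_{\Sigma_r}|\na u|^2,
\]
\[
M=E+\max_{\ell\le r\le2R}\cE(r)/r .
\]
By \eqref{korn} and \eqref{korn2},
\begin{equation}\label{top}
\cE(2R)\ls R^nE,\qquad|\Omega|\ls E^{1/2}.
\end{equation}
For $\ell\le r\le R$, let $c_\pm(r)$ be the mean of $u-\psi_\pm$ over $Q_{2r}^\pm\setminus Q_r$, and put
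\[
V(r)=V+c_+(r)-c_-(r),\qquad b(r)=\big(r^{2-n}W(2r)/k\big)^{1/2}.
\]
Thus $V(r)$ is the relative displacement of the two inclusions seen at scale $r$. Our aim is to bound $M$.

\subsection{Properties of $W$, $V$ and $F$}

The Poincar\'e and trace inequalities on $Q_{2r}^\pm$ give
\begin{equation}\label{Vinc}
|V(r)-V(r/2)|\ls b(r),\qquad\big[J-V(r)-\Omega(x',0)\big]_{\{|x'|<2r\}}\ls b(r)+r^2E^{1/2},
\end{equation}
the first for $r\ge2\ell$. The gap in $Q_{2r}$ has thickness $O(r^2)$, and $1/k\le r$. Integration along vertical lines from $Q_{2r}^-$ therefore gives
\begin{equation}\label{sup}
\int_{|x'|<2r}\sup_{|x_n|<2r}|u-c_-(r)|^2dx'\ls\frac rkW(2r)+r^{n+1}|\Omega|^2+r^2\cE(2r)\ls Mr^3 .
\end{equation}
Since $V(r)$ is a mean of $u-c_-(r)-\Omega x$, it follows that
\begin{equation}\label{Vcrude}
|V(r)|^2\ls Mr^{4-n}.
\end{equation}
We also have
\begin{equation}\label{Fcore}
|F(\ell)|^2\ls\ell^{n-3}\cE(2\ell)\ls M\ell^{n-2}.
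\end{equation}
If $\delta\ge k^{-2}$, this is the Cauchy--Schwarz inequality, because $h\simeq\ell^2$ in $\Sigma_{2\ell}$. Otherwise $\ell\simeq1/k$. The equation then allows us to replace $\chi$ in $F(\ell)$ by $\tilde\chi=(1-\zeta_{\ell/2})\chi$, and $\int_{Q_{2\ell}}a|\na\tilde\chi|^2\ls\ell^{n-3}$.

\begin{lem}\label{lem:W}
For $\ell\le r\le2R$ we have $W(r)\ls Er^{3/2}+M\ell\lambda^3$.
\end{lem}
\begin{proof}
We treat $D_+$; for $D_-$ replace $\chi$ by $1-\chi$. Let $2\ell\le\rho\le2R$. Choose $z\in H^1(Q_\rho^+)$, vanishing on $\p Q_\rho$, such that $u-z$ solves the homogeneous system in $Q_\rho^+$ with zero traction on $\p D_+$. By Korn's inequality,
\[
k\|\na z\|_{L^2}^2\ls\int_{Q_\rho^+}\sigma:\na z .
\]
Extend $z$ by reflection to an element of $H_0^1(Q_\rho)$ of comparable norm. Testing the equation with $\chi^*z$, where $\chi^*=(1-\zeta_\ell)\chi$, gives
\[
\int_{Q_\rho^+}\sigma:\na z=\int_{Q_{2\ell}^+}\sigma:\na(\zeta_\ell z)-\int_{\Sigma_\rho}\sigma:\na(\chi^*z).
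\]
By \eqref{mean}, the first term is at most $C(kM\ell\lambda(\rho))^{1/2}\|\na z\|_{L^2}$. In the second, $\chi^*=0$ on $\Sigma_\ell$. On $\Sigma_s\setminus\Sigma_{s/2}$, $s\ge2\ell$, we have $|\na\chi^*|\ls s^{-2}$, $\|\sigma\|_{L^2}^2\ls Ms$, and
\[
\int_{\Sigma_s}|z|^2\ls s^3\lambda(\rho)\|\na z\|_{L^2}^2
\]
by \eqref{mean} and \eqref{slab}. So each of these $O(\lambda(\rho))$ pieces contributes at most $C(M\lambda(\rho))^{1/2}\|\na z\|_{L^2}$. Since $k\ell\ge1$, we get $k\|\na z\|_{L^2}^2\ls M\ell\lambda(\rho)^3$.

The boundary Lipschitz estimate for the traction-free solution $u-\psi_+-z$, see \cite{ADN}, now yields
\[
W(r)\le C(r/\rho)^2W(\rho)+CM\ell\lambda(\rho)^3\qquad(\ell\le r\le\rho).
\]
Fix $\rho/r=L$ with $CL^{-2}\le L^{-3/2}$, iterate, and use \eqref{top}.
\end{proof}

\begin{lem}\label{lem:E}
For $\ell\le r\le R$,
\[
\cE(r)\ls W(2r)-W(r/2)+|F(r)||V(r)|+(EM)^{1/2}r .
\]
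\end{lem}
\begin{proof}
Let $z=u-c_-(r)-\chi\,(V(r)+\Omega x)$, so that $z=u-\psi_\pm-c_\pm(r)$ in $D_\pm$. Testing the equation with $\zeta_rz$ gives
\[
\int\zeta_r\,\sigma:e(u)=F(r)\cdot V(r)+\int\zeta_r\,\Omega x\cdot\sigma\na\chi-\int z\cdot\sigma\na\zeta_r .
\]
The middle term is $O((EM)^{1/2}r)$ by \eqref{xchi} and \eqref{top}. In the last term the inclusions contribute $O(W(2r)-W(r))$, by Poincar\'e's inequality on $Q_{2r}^\pm\setminus Q_r$. By \eqref{sup} and \eqref{Vcrude} we have $\int_{\Sigma_{2r}}|z|^2\ls Mr^5$, so the gap contributes $O((EM)^{1/2}r^{3/2})$. Finally, \eqref{korn2} on $Q_r^\pm$ and on $Q_r$ gives
\[
\cE(r)\ls\int_{Q_r}a|e(u)|^2+W(r)-W(r/2).\qedhere
\]
\end{proof}

Write $\sigma e_n=T\p_nu+\sum_{i<n}T_i\p_iu$ in the gap. The constant matrix $T$ is symmetric and positive definite.

\begin{lem}\label{lem:F}
Let $\xi=\zeta_r-\zeta_{r/2}$ with $2\ell\le r\le R$. Then
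\begin{equation}\label{FJ}
\int\xi\,\sigma\na\chi=T\int\frac{\xi J}h\,dx'+O\big((Er)^{1/2}\big).
\end{equation}
If $\delta=k^{-2}$, this also holds for $r=\ell$ and $\xi=\zeta_\ell$. Moreover, with $\gamma_r=\int\xi h^{-1}dx'\simeq r^{n-3}$,
\begin{equation}\label{Finc}
F(r)-F(r/2)=\gamma_rTV(r)+O\big(r^{n-3}b(r)+(Er)^{1/2}\big).
\end{equation}
\end{lem}
\begin{proof}
On the support of $\xi$ we have $h\simeq r^2$ and $\na\chi=e_n/h+O(1/r)$. By \eqref{top},
\[
r^{-1}\int_{\Sigma_{2r}}|\na u|\ls r^{(n-1)/2}E^{1/2}\le(Er)^{1/2},
\]
so the term $O(1/r)$ is harmless. The term $T\p_nu/h$ integrates to the main term of \eqref{FJ}.

Let $\bar u(x')=\int_0^1u(x',f_-+sh)\,ds$. Since $|\na f_\pm|\ls r$, for $i<n$ we have
\[
\int_{\Sigma_{2r}}\frac{\xi\,\p_iu}h=-\int\p_i\xi\,(\bar u-c_-(r))\,dx'+O\Big(r^{-1}\int_{\Sigma_{2r}}|\na u|\Big).
\]
Also $\int|\bar u-c_-(r)|\,dx'\ls\int_{\Sigma_{2r}}|\na u|+r^{n-1}b(r)\ls r^{(n+1)/2}E^{1/2}$. This proves \eqref{FJ}.

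To obtain \eqref{Finc}, insert \eqref{Vinc}. The function $\xi$ is even and $h(-x')=h(x')+O(r^3)$. Hence $\int\xi x'h^{-1}dx'=O(r^{n-1})$, and the rotation contributes only $O(E^{1/2}r)$.
\end{proof}

\begin{lem}\label{lem:M}
Let $N=E+|F(R)|^2$ if $n=2$, and $N=E+|V(R)|^2/\ell$ if $n=3$. Then $M\ls N$.
\end{lem}
\begin{proof}
Let $n=2$. Lemma \ref{lem:W} gives $b(r)\ls(E\ell)^{1/2}r^{3/4}+M^{1/2}\ell\lambda^{3/2}$. Sum \eqref{Vinc} outward from $\ell$, starting with \eqref{Vcrude}. Then sum \eqref{Finc} inward from $R$. This gives
\begin{equation}\label{two}
\begin{aligned}
|V(r)|&\ls(E\ell)^{1/2}r^{3/4}+M^{1/2}\ell\lambda^3,\\
|F(r)-F(R)|&\ls E^{1/2}+M^{1/2}\lambda^3/t .
\end{aligned}
\end{equation}
Let $n=3$. Now $b(r)\ls(E\ell)^{1/2}r^{1/4}+(M\ell)^{1/2}t^{-1/3}$. Sum \eqref{Vinc} inward from $R$. Then sum \eqref{Finc} outward from $\ell$, starting with \eqref{Fcore}. With $\gamma(r)=\sum_{2\ell\le s\le r}\gamma_s\simeq\log t$, this gives
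\begin{equation}\label{three}
\begin{aligned}
|V(r)-V(R)|+b(r)&\ls(E\ell)^{1/2}+(M\ell)^{1/2}t^{-1/3},\\
|F(r)-\gamma(r)TV(R)|&\ls(M\ell)^{1/2}+(Er)^{1/2}.
\end{aligned}
\end{equation}

We may assume $\nu:=(N/M)^{1/2}\le1$. In both dimensions these estimates imply $|F(r)||V(r)|\ls M\ell(\nu t+t^{-1/3})$. Put $w(t)=W(t\ell)/(M\ell)$. Lemmas \ref{lem:W} and \ref{lem:E} become
\begin{equation}\label{system}
w(t)\ls\nu t+\lambda^3,\qquad\frac{\cE(t\ell)}{M\ell}\ls w(2t)-w(t/2)+\nu t+t^{-1/3}.
\end{equation}
Since $W\le\cE$, Widman's hole-filling \cite{W} gives, with a fixed $\vartheta<1$,
\[
w(t/2)\le\vartheta\,w(2t)+\nu t+t^{-1/3}\qquad(1\le t\le R/\ell).
\]
Let $A=4^j$, where $j$ is a large constant to be fixed. If $A^2\ell>R$, then $M\le C_AE$ by \eqref{top}. Otherwise apply the last inequality $j$ times to get
\[
w(2A)\le\vartheta^jw(2A^2)+C(\nu A^2+A^{-1/3}).
\]
By \eqref{system}, for $\ell\le r\le A\ell$,
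\[
\frac{\cE(r)}{Mr}\le\frac{\cE(A\ell)}{M\ell}\ls\vartheta^jj^3+A^{-1/3}+\nu A^2 .
\]
For $A\ell\le r\le2R$, \eqref{system} and \eqref{top} give $\cE(r)/(Mr)\ls\nu+j^3/A$. Also $E\le\nu M$. If $j$ is large enough, the definition of $M$ yields $1\le\frac12+C_A\nu$. Hence $\nu\gtrsim1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

(a) The equation allows us to replace $\chi$ in $F(R)$ by $(1-\eta)\chi$, with $\eta$ from Lemma \ref{lem:cut}. Hence $|F(R)|^2\ls(\Gamma/R)R^nE$, and so $Y\ls(\Gamma E)^{1/2}$.

For $n=2$, Lemma \ref{lem:M} gives $M^{1/2}\ls Y$. For $n=3$, Lemma \ref{lem:M} and \eqref{three} give
\[
|V(R)|\log(R/\ell)\ls R^{1/2}Y+|V(R)|.
\]
If $R/\ell$ is large, the last term is absorbed. Otherwise $M\ls E$, and \eqref{Vcrude} gives $|V(R)|\ls(ER)^{1/2}$. In either case $|V(R)|\ls R^{1/2}Y/\log(2R/\ell)$, and therefore
\begin{equation}\label{M3}
|V(R)|+(M\ell)^{1/2}\ls Y/\log(2/\ell)\qquad(n=3).
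\end{equation}
Let $x\in Q_{R/4}$, and let $r$ be the smallest dyadic radius with $r\ge\max(|x|,\ell)$. Lemma \ref{lem:small}(iii), with $\rho=(|x|+\ell)/4$ and $\psi=c_-(r)$, and \eqref{sup} give
\[
|\sigma(x)|\ls kM^{1/2}r^{1-n/2}\le kM^{1/2}\ell^{1-n/2}.
\]
For $n=2$ this is $O(kY)$. For $n=3$ it is at most $CkY/(\ell\log(2/\ell))\ls k^2Y/\log k$, because $\ell\ge1/k$.

\smallskip
(b) Now $\ell<4\sqrt\delta$, so the same argument with Lemma \ref{lem:small}(ii) bounds $a|\na u|$. It remains to bound $V$. For $n=3$ we have $|V-V(1)|\ls(E/k)^{1/2}$, and $|V(1)|\ls Y/\Gamma$ by \eqref{M3}. For $n=2$ we have $|V-V(\ell)|^2\ls E\log k/k$ by \eqref{mean}, and $|V(\ell)|\ls Y/k$ by \eqref{Vcrude}. In both cases (a) gives $|V|\ls(E/\Gamma)^{1/2}$.

\smallskip
(c) For small $\varepsilon_0$ we have $Y\simeq|F|$ and $|(T^{-1}F)_n|\gtrsim|F|$. Let $r=A\ell$ with a large constant $A$.

For $n=2$, \eqref{two} and the sum of \eqref{FJ} over the scales from $\ell$ to $r$ give
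\[
\int\frac{\zeta_rJ}h\,dx'=T^{-1}F+O\big(\varepsilon_0+A^{-1/2}\big)|F| .
\]
Since $\int h^{-1}dx'\ls k$, we have $|J_n|\gtrsim|F|/k$ somewhere in $|x'|<2r$.

For $n=3$, \eqref{three} at radius $1$ and \eqref{M3} give $|V(1)_n|\gtrsim|F|/\log k$. By \eqref{Vinc} and \eqref{three},
\[
[J-V(1)]_{\{|x'|<2r\}}\ls\big(A^{-1/3}/\log k+Ak^{-1/2}\big)|F| .
\]
Taking $A$ and then $k_0$ large, we find a point with $|x'|<2r$ and $|J_n|\gtrsim|F|/\log k$. \qed

\section{A small inclusion among larger ones}

\subsection{Properties of the perturbed solution}

Let $D$, $d$ and $U$ be as in Theorem \ref{thm:one}, and choose units with $\theta d=1$. A hat marks quantities for the composite that includes $D$. Put
\[
\hat E=\int_U\hat a|e(\hat u)|^2 .
\]
By (G1), the cylinders $Q_4$ of the contacts of $D$ are disjoint, lie in $U$, and are bounded in number. Denote their centers by $p$. In each of them let $D$ play the role of $D_+$, and let $F_p$ be the force $F(1)$ of $\hat u$.

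There is a Lipschitz function $0\le\phi_0\le1$ with the following properties. It equals $1$ on $D$ and vanishes on the union $Z$ of the other inclusions and $\R^n\setminus U$. It equals $\chi$ in the cylinder $Q_2$ of each contact, and $|\na\phi_0|\ls1$ outside the cylinders $Q_1$. Indeed, by (G2) it suffices to patch the functions $\chi$ with $\dist(x,Z)/(\dist(x,Z)+\dist(x,D))$.

\begin{lem}\label{lem:ins}
Let $0\le\phi\le1$ be Lipschitz, with $\phi=1$ on $D$ and $\phi=0$ outside $U$, and let $\psi$ be a rigid motion. Then
\begin{equation}\label{ins}
\hat E+\int_{\R^n\setminus D}a|e(\hat u-u)|^2\ls\int_Ua\big(|\na\phi|^2|u-\psi|^2+|e(u)|^2\big).
\end{equation}
In particular, the left side is at most $C\,\Gamma\|\sigma\|_{L^\infty(U)}^2$.
\end{lem}
\begin{proof}
Let $y=\phi(u-\psi)$ and $z=\hat u-u+y$. Since $u-y$ is rigid on $D$, we have $\hat\CC e(u-y)=\CC e(u-y)$, and so $\dv\hat\CC e(z)=\dv\CC e(y)$. As $\na z\in L^2$ and $a\le\hat a$, testing with $z$ gives $\int\hat a|e(z)|^2\ls\int a|e(y)|^2$. This implies \eqref{ins}.

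Let $G=\|\sigma\|_{L^\infty(U)}$. Then $a|e(u)|\ls G$ in $U$, and by \eqref{korn1} we can arrange $|u-\psi|\ls G$ there. Take
\[
\phi=1-(1-\phi_0)\prod_p(1-\eta_p),
\]
where $\eta_p$ is given by Lemma \ref{lem:cut} with $R=1$. Then $\int a|\na\phi|^2\ls\Gamma$.
\end{proof}

\begin{lem}\label{lem:bal}
For every Lipschitz map $y$,
\[
\Big|\int_D\hat\sigma:e(y)+\sum_pF_p\cdot y(p)\Big|\ls\|y\|_{W^{1,\infty}(U)}\hat E^{1/2}.
\]
\end{lem}
\begin{proof}
Testing with $\phi_0y$ gives $\int\phi_0\hat\sigma:e(y)+\int y\cdot\hat\sigma\na\phi_0=0$. Outside $D$, both integrands are supported in the matrix, where $\|\hat\sigma\|_{L^2}\ls\hat E^{1/2}$. The field $\na\phi_0$ is a bounded field plus one term $\zeta_1\na\chi$ for each contact. In that term we may replace $y$ by $y(p)$, by \eqref{xchi}.
\end{proof}

\subsection{Proof of the lower bounds}

Call a contact between two balls \emph{loaded} if $\delta=k^{-2}$, no third inclusion meets its cylinder $Q_4$, and \eqref{loaded} holds with $F\ne0$. We show that a ball wedged into a stressed gap creates a loaded contact.

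\begin{lem}\label{lem:wedge}
Let two balls, one of which is a smallest inclusion, form a contact with $\delta=k^{-2}$. Suppose that for some $G>0$, $K\ge1$ and rigid motion $\psi$,
\begin{equation}\label{site}
a|\na(u-\psi)|\le KG\ \text{ in }Q_{1/4},\qquad|J_n(x_0')|\ge Gk^{-2},\qquad|x_0'|\le K/k .
\end{equation}
If $k\ge k_0(K)$, one can insert a smaller ball $D$, with $U\subset Q_{1/4}$, so that one of its contacts is loaded and has force $|F_p|\ge c(K)\Gamma G$.
\end{lem}

\begin{proof}
Constants in this proof may depend on $K$. We subtract $\psi$ from $u$ and $\hat u$, which does not change $J_n$.

Choose the center of $D$ in the gap on the line $x'=x_0'$, at equal distance from the two balls $D_\pm$. Choose its diameter $d$ so that both new gaps have width $\theta dk^{-2}$. Then $d\simeq k^{-2}$. Move the origin to this center and pass to the units $\theta d=1$. In $Q_k$ the old gap now has thickness $O(1)$ and slopes $O(1/k)$. The centers $p_\pm$ of the two new contacts lie within $O(1/k)$ of the endpoints of the vertical segment across the old gap. Their axes make angles $O(1/k)$ with $p_+-p_-$. By \eqref{site},
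\begin{equation}\label{stretch}
|(u(p_+)-u(p_-))\cdot(p_+-p_-)|\gtrsim G .
\end{equation}
In case (A) the factor $p_+-p_-$ is omitted.

Let $w=\hat u-u$. Subtracting the two equations and testing with $w$ gives
\[
\int\CC e(w):e(w)+\int_D(k\CC_1-\CC_0)e(\hat u):e(\hat u)=\int_D(k\CC_1-\CC_0)e(\hat u):e(u).
\]
Call this number $I$. For large $k$ we have $\int a|e(w)|^2\ls I$ and $\hat E\ls I+G^2$. We claim that
\begin{equation}\label{I}
I\gtrsim\Gamma G^2 .
\end{equation}
Put $\kappa=((I+G^2)/\Gamma)^{1/2}$, and note that $\log k/k\ls1/\Gamma$.

First, since $\int_{Q_k}a^{-1}\ls k^{n-1}$, inequality \eqref{korn1} provides a rigid motion $\varphi$ with
\[
k^{-n}\int_{Q_k}|w-\varphi|\ls k^{1-n}\int_{Q_k}|e(w)|\ls(I/k)^{1/2}.
\]
The rigid motions given by \eqref{korn} for $w$ on $Q_k\cap D_\pm$ therefore differ from $\varphi$ by $O((I/k)^{1/2})$ on $Q_k$. By \eqref{mean},
\[
[w-\varphi]_{U\cap D_\pm}\ls(I\log k/k)^{1/2}\ls\kappa .
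\]

Second, let $\hat\psi$ and $\hat\psi_\pm$ be given by \eqref{korn} for $\hat u$ on $D$ and on $U\cap D_\pm$. They approximate $\hat u$ within $O((\hat E/k)^{1/2})=O(\kappa)$. Proposition \ref{prop}(b), applied at the new contacts, gives $\hat\psi_\pm(p_\pm)=\hat\psi(p_\pm)+O(\kappa)$.

Third, $u=u(p_\pm)+O(G/k)$ on $U\cap D_\pm$ by \eqref{site}. Since $u=\hat u-w$, the rigid motion $\hat\psi_\pm-\varphi-u(p_\pm)$ is $O(\kappa)$ in the mean on $U\cap D_\pm$, and hence at $p_\pm$. Altogether,
\[
u(p_\pm)=(\hat\psi-\varphi)(p_\pm)+O(\kappa).
\]
A rigid motion contributes nothing to the left side of \eqref{stretch}. Hence $G\ls\kappa$, which gives \eqref{I} for large $k$.

Apply Lemma \ref{lem:bal} with $y=u-u(p_-)$. It gives
\[
I\ls G\big(|F_{p_+}|+|F_{p_-}|+\hat E^{1/2}\big).
\]
The same lemma with rigid motions $y$ expresses the balance of forces and moments on $D$: both $F_{p_+}+F_{p_-}$ and, in case (B), the part of $F_{p_+}$ orthogonal to $p_+-p_-$ are $O(\hat E^{1/2})$. By Lemma \ref{lem:ins}, $\hat E\ls\Gamma G^2$. Together with \eqref{I}, for large $k$ these facts give
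\[
|F_{p_+}|\gtrsim\Gamma G,\qquad\hat E^{1/2}+|(F_{p_+})_{\tan}|\ls\big(\Gamma^{-1/2}+k^{-1}\big)|F_{p_+}| .
\]
Thus the contact at $p_+$ is loaded.
\end{proof}

To start the cascade we choose a load that imitates a pair of forces pulling two balls apart.

\begin{lem}\label{lem:start}
Let $D_\pm$ be balls of diameter $1/\theta$ forming a contact at the origin with $\delta=k^{-2}$. There is a load $H$, independent of $k$, for which this contact is loaded and $|F|\ge1/2$ whenever $k\ge k_0$.
\end{lem}
\begin{proof}
Let $\beta>0$ be small, and let $Z_0$ be the closed convex hull of the two balls in the touching position. Take the caps of angular radius $\pi/4$ about their outer poles, and translate them outward by $\pm\beta e_n$. Call the results $S_\pm$; they are disjoint from $Z_0$. Let $g$ be the measure such that $\langle g,z\rangle$ is the mean of $z_n$ over $S_+$ minus its mean over $S_-$. Solve $-\dv\CC_0e(v)=g$ with $\na v\in L^2$.

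Fix a smooth cutoff $\phi$ equal to $1$ near $Z_0$ and supported in a compact convex set disjoint from $S_\pm$. By the Runge theorem for elliptic systems with constant coefficients \cite{M}, a solution near a compact convex set is a $C^1$ limit there of entire solutions. So there is a load $H$ such that $f=\CC_0e(\phi(H-v))$ satisfies $\|f\|_{L^2}+\|f\|_{L^\infty}\le\beta$.

Let $u$ solve \eqref{eq}, and put $\tilde u=u-(1-\phi)(H-v)$. For large $k$ we have $\tilde u=u$ on $D_\pm$ and on $Q_4$, and
\[
-\dv\CC e(\tilde u)=g-\dv f,\qquad\na\tilde u\in L^2 .
\]
Let $I=\int a|e(\tilde u)|^2$. Moving $S_\pm$ vertically back onto $\p D_\pm$ changes $\langle g,\tilde u\rangle$ by $O((\beta I)^{1/2})$. By \eqref{korn} on $D_\pm$, the means of $\tilde u_n$ over the moved caps are $\psi_\pm(0)_n+O((I/k)^{1/2})$. Proposition \ref{prop}(b) therefore gives
\[
|\langle g,\tilde u\rangle|\ls(\beta+1/\Gamma)^{1/2}I^{1/2}.
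\]
Testing the equation with $\tilde u$, we get $E\le I\ls\beta+1/\Gamma$.

Now test with $\phi_0y$, where $y$ is constant and $\phi_0$ is the function of Subsection 4.1 for $D=D_+$. We have $\phi_0=1+O(\beta)$ on $S_+$, $\phi_0=O(\beta)$ on $S_-$, and $\int|\na\phi_0|\ls1$. Hence $F\cdot y=y_n+O(\beta+I^{1/2})|y|$. Fix $\beta$ small and then $k_0$ large.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:many}]
Let $F^{(2)}$ be the force in Lemma \ref{lem:start}. Suppose that $j$ balls have been placed, and that a smallest one has a loaded contact with force $F^{(j)}$. By Proposition \ref{prop}(b),(c), condition \eqref{site} holds with $G=cP|F^{(j)}|$ and with a constant $K$ that does not depend on $j$. Lemma \ref{lem:wedge} adds a ball with a loaded contact such that
\[
|F^{(j+1)}|\ge c\Lambda|F^{(j)}| .
\]
The threshold $k_0$ is the same at every step. Since $|J_n|\le h\sup|e(u)|$, Proposition \ref{prop}(c) shows that the stress in the last gap is at least $cP|F^{(m)}|\ge c^mP\Lambda^{m-2}$. The set $\cN$ stays in a fixed ball, so $\|e(H)\|_{L^\infty(\cN)}\le C$.

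In each step $\|\sigma\|_{L^\infty(U)}\ls G$, while $\|\hat\sigma\|_{L^\infty(U)}\gtrsim\Lambda G$. This proves the optimality in Theorem \ref{thm:one}.

For isotropic anti-plane shear we may replace Lemma \ref{lem:start} by the classical method of images, with $H=x_2$. Let $\tau=(k-1)/(k+1)$, and let $g_j^\pm$ be the two alternating products of $j$ inversions in the circles $\p D_\pm$. In the matrix,
\[
\na u=\na H+\sum_{j\ge1}(-\tau)^j\,\na\big(H\circ g_j^++H\circ g_j^-\big).
\]
The successive images of a point of the shortest segment stay on the $x_2$-axis between the two limit points, which are at distance $O(1/k)$ from the origin. There each inversion reverses the direction of the axis and has derivative of modulus at least $1-C/k$. So on that segment
\[
\p_2u\ge\sum_{j\ge0}\tau^j(1-C/k)^j\gtrsim k .
\]
Moreover $Y\ls1$ for two inclusions, as shown in \eqref{pair} below. By Proposition \ref{prop}(b), condition \eqref{site} holds with $G\simeq k=P$ and $x_0'=0$. The induction proceeds as before.
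\end{proof}

\subsection{Derivation of the upper bounds}

\begin{lem}\label{lem:loc}
If all inclusions have diameter at least $d$, and $\dv\sigma=0$ in $B_{d/2}(x)$, then
\[
|\sigma(x)|\ls P\,\Gamma^{1/2}\,[\sqrt a\,e(u)]_{B_{d/2}(x)} .
\]
\end{lem}
\begin{proof}
Note that $k\ls P\Gamma^{1/2}$. If $B=B_{\theta_1d}(x)$ meets at most one inclusion, use Lemma \ref{lem:small}(i). Otherwise $B$ meets exactly two, and they form a contact. Let $\rho$ be the radius of $B$ in the units of that contact. If $|x|+\ell\ge\rho/40$, use Lemma \ref{lem:small}(iii) and \eqref{korn} on $B_{\rho/40}(x)$. If not, put $R=\rho/10$. Then $\ell\le R$, $x\in Q_{R/4}$ and $Q_{2R}\subset B$, so Proposition \ref{prop}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
If $\dist(x,D)<d/2$, then $B_{d/2}(x)\subset U$, and we apply Lemma \ref{lem:loc} to $\hat u$. Otherwise $B_{d/2}(x)$ misses $D$, and we apply it to $\hat u-u$. In both cases Lemma \ref{lem:ins} gives
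\[
|\hat\sigma(x)-\sigma(x)|\ls P\,\Gamma^{1/2}\cdot\Gamma^{1/2}\|\sigma\|_{L^\infty(U)}=\Lambda\|\sigma\|_{L^\infty(U)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:many}]
Order the inclusions by decreasing diameter, and let $\|e(H)\|_{L^\infty(\cN)}=1$. Let $u_j$, $\sigma_j$ and $a_j$ refer to the composite with the inclusions $D_1,\dots,D_j$, so that $u_0=H$. At each step the set $U$ belonging to $D=D_j$ lies in $\cN$, and we work in the units of that step.

In the first two steps we use \eqref{ins} with a cutoff $\phi$ such that $|\na\phi|\ls1$, supported within distance $d/2$ of $D$. For $j=1$ its right side is $O(1)$ by \eqref{korn}. Apply Lemma \ref{lem:small}(i) to $u_1$ near $D_1$ and to $u_1-H$ elsewhere. This gives $a_1|e(u_1)|^2\ls1$ in $\cN$.

Let $j=2$. If $D_1$ meets the support of $\phi$, then the convex set $D_1\cap U$ contains a ball of radius $cd$, and we choose $\psi$ by \eqref{korn} on that set. Otherwise we choose $\psi$ by \eqref{korn} on $U$. In view of \eqref{korn2}, the right side of \eqref{ins} is again $O(1)$. The inclusion $D_2$ has at most one contact. For that contact, Lemma \ref{lem:bal} with constant $y$ gives $|F|\ls\hat E^{1/2}\ls1$, that is,
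\begin{equation}\label{pair}
Y\ls1\qquad\text{with }R=1 .
\end{equation}
Proposition \ref{prop}(a) yields $|\sigma_2|\ls P$ in $Q_{1/4}$. At all other points of $\cN$, (G2) and Lemma \ref{lem:small}(i), applied to $u_2$ or to $u_2-u_1$, give $|\sigma_2|\ls\sqrt k$. Hence $\|\sigma_2\|_{L^\infty(\cN)}\ls P$.

For $j\ge3$, Theorem \ref{thm:one} gives
\[
\|\sigma_j\|_{L^\infty(\cN)}\le(1+C\Lambda)\|\sigma_{j-1}\|_{L^\infty(\cN)} .
\]
Therefore $S_m(k)\le C^mP\Lambda^{m-2}$.
\end{proof}

\end{document}
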